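\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\crk}{\operatorname{cr}}

\begin{document}

\title{Flexible placements of periodic graphs in all higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dewar used edge colourings to characterise the periodic graphs that have a flexible placement in the plane, when the lattice is fixed or has rank one. We treat $k$-periodic graphs in $\R^d$ for all $d\ge3$ and $1\le k\le d$, with fixed or flexible lattice. For $k\le d-2$ we characterise the graphs with flexible placements and recognise them in polynomial time. For $k\ge d-1$ we prove that recognising them is $\exists\R$-hard. We also introduce null placements, which determine the least dimension admitting a flexible placement to within $k$, and which lead to an explicit characterisation for $1$-periodic graphs with a fixed lattice.
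\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{$k$-periodic framework in $\R^d$} is a placement of a graph with a free $\Z^k$-action in which the action is realised by a lattice of translations. It is \emph{flexible} if it can be moved to a non-congruent position while keeping its edge lengths and its periodicity. The lattice may either be kept fixed or be allowed to deform. A periodic graph is described by a finite gain graph, and we ask which gain graphs have \emph{some} flexible placement.

For finite graphs in the plane this was answered by Grasegger, Legersk\'y and Schicho \cite{GLS}, who used valuations to turn a motion into a red-blue colouring of the edges. Dewar \cite{Dewar} carried their method over to periodic graphs in the plane. His NBAC-colourings give a characterisation when the lattice is fixed \cite[Theorem 4.1]{Dewar}, and when $k=1$ and the lattice is flexible \cite[Theorem 5.1]{Dewar}. Rotational and reflection symmetry in the plane were subsequently studied in \cite{DGLrot,DGLref}.

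We know of no such results for periodic graphs when $d\ge3$. For finite graphs the question is then well known to be trivial: one puts all but two non-adjacent vertices on a line, and turns one of the two about it. Periodicity obstructs this in two ways. The lattice may leave no room for the rotation, and every pair of vertex orbits may be joined by an edge. Our main result shows that the first obstruction is intractable and the second is not.

\begin{theorem}\label{thm:main}
Fix $d\ge3$ and $1\le k\le d$. Consider the problem of deciding whether a connected $\Z^k$-gain graph has a flexible full placement in $\R^d$, with either a fixed or a flexible lattice.
\begin{enumerate}[(i)]
\item If $k\le d-2$, the problem can be solved in polynomial time.
\item If $k\ge d-1$, the problem is $\exists\R$-hard.
\end{enumerate}
\end{theorem}

Here $\exists\R\supseteq\mathrm{NP}$ is the class of problems reducible to the real solvability of polynomial equations. Thus, unless $\mathrm{NP}=\exists\R$, no efficiently checkable colouring condition extends Dewar's fixed lattice theorem to $2$-periodic or $3$-periodic graphs in $\R^3$.

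Part (i) rests on a structural result (Theorem \ref{thm:jets}): if all vertex orbits are adjacent, then a motion that preserves lengths up to an order depending only on $d$ guarantees a true motion. For $k=1$ we obtain explicit conditions (Theorem \ref{thm:one}). For instance, a connected $\Z$-gain graph has a fixed lattice flexible placement in $\R^3$ exactly when it has two non-adjacent vertices or a balanced edge cut. For general $k\le d-2$ our characterisation is algebraic rather than combinatorial, and we do not compute the exponent in the running time. Dewar's conjectures for $k=d=2$ are not considered here.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:null} we shall introduce null placements, our substitute for NBAC-colourings, and in Section \ref{sec:one} we apply them to $1$-periodic graphs. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:poly} and \ref{sec:hard}.

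\section{Preliminaries}\label{sec:prelim}

\subsection{Gain graphs and frameworks}

We follow the conventions of \cite{Dewar}. A \emph{$\Z^k$-gain graph} $G$ has a finite vertex set $V$ and a finite set of edges $(u,v,\gamma)=(v,u,-\gamma)$ with \emph{gains} $\gamma\in\Z^k$; loops have non-zero gain. All our gain graphs are connected. A set of edges is \emph{balanced} if the gains sum to zero along each of its closed walks. We call $G$ \emph{complete} if any two distinct vertices are joined by at least one edge.

A \emph{full framework} in $\R^d$ consists of $G$, a map $p:V\to\R^d$ and an injective linear map $L:\R^k\to\R^d$, such that $p(u)-p(v)-L\gamma\ne0$ for every edge. Let
\[
N:=\Big\{\sum_{v\in V}x_vv+\gamma\ :\ \sum_v x_v=0\Big\}\subset\R^V\oplus\R^k,
\]
and identify the edge $(u,v,\gamma)$ with $u-v-\gamma\in N$. Up to translation, $(p,L)$ is a linear map $P:N\to\R^d$. Up to congruence it is determined by its \emph{Gram form} $g(x,y):=Px\cdot Py$. We write $g(x):=g(x,x)$. Over any field, $x\cdot y$ denotes $\sum x_iy_i$ and $\|x\|^2$ denotes $x\cdot x$.

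A \emph{flex} is a continuous path $(p_t,L_t)$ along which $g(e)$ is constant for every edge $e$. It is \emph{non-trivial} if $g$ is not constant, and is a \emph{fixed lattice flex} if $g$ is constant on $\R^k$. We say $G$ is \emph{(fixed lattice) $d$-flexible} if some full framework of $G$ in $\R^d$ has a non-trivial (fixed lattice) flex.

Let $\varepsilon_1,\dots,\varepsilon_k$ be the standard basis of $\Z^k$; when $k=1$ we write $\ell:=\varepsilon_1$. Form $G^f$ from $G$ by adding loops at one vertex with gains $\varepsilon_i$ and $\varepsilon_i+\varepsilon_j$ $(i<j)$. Then $G$ is fixed lattice $d$-flexible if and only if $G^f$ is $d$-flexible.

\subsection{Arcs and valuations}\label{sec:val}

Suppose a polynomial map $f$ is not constant along a continuous path in a real algebraic set. Consider the last point of the path up to which $f$ keeps its initial value. By the curve selection lemma \cite[Proposition 8.1.13]{BCR}, there is a \emph{Nash} (analytic and semialgebraic) arc in the set through this point on which $f$ is not constant. In particular, a $d$-flexible graph has a full framework with a non-trivial Nash flex.

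The coordinates of such an arc generate a function field in one variable over $\C$. Each non-constant element has negative value under some valuation $\nu$ of this field \cite[Corollary 1.1.20]{Sti}. Given $\nu$, we write $a=O(b)$ if $\nu(a)\ge\nu(b)$, and $a=o(b)$ if $\nu(a)>\nu(b)$. If $a=O(1)$, its \emph{limit} is the unique $c\in\C$ with $a=c+o(1)$.

\section{Null placements and flexibility}\label{sec:null}

\begin{definition}
A \emph{null placement} of $G$ in $\C^d$ is an $\R$-linear map $Z:N\to\C^d$ whose Gram form $M(x,y):=Zx\cdot Zy$ is non-zero and satisfies $M(e)=0$ for every edge $e$. When $k=1$, it is \emph{proper} if $Z\ell\ne0$ and $Ze\ne0$ for all edges $e$. Let $\rho(G)$ be the least $d$ for which a null placement exists, or $\infty$ if there is none.
\end{definition}

Equivalently, $\rho(G)$ is the least rank of a non-zero complex quadratic form on $N$ that vanishes on all edges. The null vectors of $\C^2$ form two lines, which are the two colours of the planar theory. Real quadratic forms that vanish on the edges are Connelly's conics at infinity; see \cite[Section 4]{OT} for the periodic setting.

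\begin{theorem}\label{thm:null}
Let $G$ be a $\Z^k$-gain graph and $d\ge k$.
\begin{enumerate}[(i)]
\item If $G$ is $d$-flexible, then $\rho(G)\le d$.
\item If $\rho(G)+k\le d$, then $G$ is $d$-flexible.
\item If $k=1$ and $G$ has a proper null placement in $\C^d$, then $G$ is $d$-flexible.
\end{enumerate}
\end{theorem}

The first part adapts the valuation argument of \cite{GLS}. The construction for the others imitates the classical associate family of a minimal surface.

\begin{proof}
(i): Take a non-trivial Nash flex and a valuation for which some entry of the matrix of $g$ has negative value. Let $T$ be an entry of least value. The limit of $g/T$ is non-zero and has rank at most $d$. It vanishes on each edge $e$, as $g(e)$ is constant.

(ii) and (iii): Given a null placement $Z$, put $P_\theta:=\operatorname{Re}(e^{i\theta}Z)$. Then
\[
2\|P_\theta x\|^2=Zx\cdot\overline{Zx}+\operatorname{Re}\big(e^{2i\theta}M(x)\big).
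\]
Hence the edge lengths do not depend on $\theta$, while the Gram form does. For (ii), append $k$ constant coordinates that form a full framework of $G$ in $\R^k$. For (iii), all edge lengths are already positive, and we start at an angle with $P_\theta\ell\ne0$.
\end{proof}

\begin{lemma}\label{lem:noncomplete}
If $G$ is not complete, then $\rho(G)\le\rho(G^f)\le2$. Hence $G$ is fixed lattice $d$-flexible for all $d\ge k+2$.
\end{lemma}

\begin{proof}
If $u,v$ are distinct and non-adjacent, the form $x_ux_v$ vanishes on all edges of $G^f$.
\end{proof}

\section{Characterising flexible 1-periodic frameworks}\label{sec:one}

Let $G$ be a complete $\Z$-gain graph. For each pair of distinct vertices choose an edge $(u,v,\gamma_{uv})$, so that $\gamma_{vu}=-\gamma_{uv}$, and set $\gamma_{uu}:=0$. Let $\emptyset\ne A\subsetneq V$. If some vertex of $A$ is joined to a vertex outside $A$ by two parallel edges, put $\crk(A):=\infty$. Otherwise fix $a_0\in A$ and $w_0\notin A$, and define the \emph{cut-rank}
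\[
\crk(A):=\operatorname{rank}\big(\gamma_{aw}-\gamma_{a_0w}-\gamma_{aw_0}+\gamma_{a_0w_0}\big)_{a\in A,\,w\notin A}.
\]
This is the rank of the bilinear form $(\gamma_{aw})$ on vectors with coordinate sum zero, so it does not depend on $a_0,w_0$. It is zero exactly when the edges leaving $A$ form a balanced set. Let $r(G):=\min_A\crk(A)$, with $r(G):=\infty$ if $|V|=1$. The aim of this section is the following theorem.

\begin{theorem}\label{thm:one}
Let $G$ be a $\Z$-gain graph and $d\ge3$. Then $G$ is fixed lattice $d$-flexible if and only if either:
\begin{enumerate}[(i)]
\item $G$ is not complete,
\item $G$ is complete and $2r(G)+2<d$, or
\item $G$ is complete, $2r(G)+2=d$, and $G^f$ has a proper null placement in $\C^d$.
\end{enumerate}
If $G$ has no balanced triangle, then the null placement in (iii) exists automatically, and $G$ is $d$-flexible if and only if $\rho(G)\le d$.
\end{theorem}

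Case (iii) does not arise for odd $d$.

\subsection{Necessary conditions for fixed lattice flexibility}

\begin{lemma}\label{lem:cutnec}
Let $G$ be a complete $\Z$-gain graph that is fixed lattice $d$-flexible. Then $2r(G)+2\le d$. If equality holds, then $G^f$ has a proper null placement in $\C^d$.
\end{lemma}

\begin{proof}
Take a non-trivial Nash flex of a full framework of $G^f$, and put $\xi_{uv}:=g(u-v,\ell)$. Then
\begin{equation}\label{eq:dist}
g(u-v)=2\gamma_{uv}\xi_{uv}+\text{constant},
\end{equation}
so some $\xi_{uv}$ is not constant. Fix a valuation for which it has negative value, and let $T$ be one of the $\xi_{uv}$ with least value. The condition $\xi_{uv}=O(1)$ is an equivalence relation on $V$ with at least two classes. Parallel edges between $u$ and $v$ make $\xi_{uv}$ constant, so they never join different classes.

Let $A$ be any class and $a\in A$. Let $N_A$ be the span of $\ell$ and the vectors $b-a$ with $b\in A$. By \eqref{eq:dist}, $g=O(1)$ on $N_A$. For $w\notin A$ put $\xi_w:=\xi_{wa}$, and let $f_w:=w-a-\gamma_{wa}\ell$, which is an edge. If $n=b-a+(\gamma_{wb}-\gamma_{wa})\ell$, then $f_w-n$ is also an edge, so $g(n,f_w)=O(1)$. Hence
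\begin{equation}\label{eq:phi}
g(n,f_w)=\varphi_w(n)\xi_w+O(1)\qquad(n\in N_A),
\end{equation}
where $\varphi_w$ is the linear functional with $\varphi_w(\ell)=1$ and $\varphi_w(b-a)=\gamma_{wa}-\gamma_{wb}$. For $u,w\notin A$ let $\tau_{uw}:=\gamma_{ua}-\gamma_{wa}-\gamma_{uw}$. As $f_u-f_w+\tau_{uw}\ell$ is an edge or zero,
\begin{equation}\label{eq:tau}
g(f_u,f_w)=\tau_{uw}(\xi_u-\xi_w)+O(1).
\end{equation}

The functionals $\varphi_w$ span a space of dimension $c:=\crk(A)+1$. Choose $w_1,\dots,w_c\notin A$ and $n_1,\dots,n_c\in N_A$ with $\varphi_{w_j}(n_i)=\delta_{ij}$, and put $h_j:=f_{w_j}/\xi_{w_j}$, extending scalars to the function field. By \eqref{eq:phi} and \eqref{eq:tau}, the Gram matrix $\Gamma$ of $n_1,\dots,n_c,h_1,\dots,h_c$ has a limit of the form $\left[\begin{smallmatrix}S&I\\I&0\end{smallmatrix}\right]$. So $\Gamma$ is invertible, and $2r(G)+2\le2c\le d$.

Now suppose $2r(G)+2=d$, so that $2c=d$ for every class $A$. As $g$ has rank at most $d$, we have $g(x)=y^T\Gamma^{-1}y$, where $y$ lists the products $g(x,n_i)$ and $g(x,h_j)$. The limit of $\Gamma^{-1}$ is $\left[\begin{smallmatrix}0&I\\I&-S\end{smallmatrix}\right]$. Therefore
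\begin{equation}\label{eq:test}
g(x,n_i)=O(1)\text{ and }g(x,h_j)=o(1)\text{ for all }i,j\quad\Longrightarrow\quad g(x)=o(1).
\end{equation}

The limit $M$ of $g/T$ is the Gram form of a null placement $Z$ of $G^f$ in $\C^d$, and $M(\ell,\cdot)\ne0$. Suppose $Ze=0$ for an edge $e=u-v-\gamma\ell$. Then $u\ne v$ and $\xi_{uv}=o(T)$. Call $w$ \emph{far} if $M(u-w,\ell)\ne0$; far vertices exist. For far $w$ the function $j\mapsto M(u-w-j\ell)$ is affine and non-constant. It vanishes at both $\gamma_{uw}$ and $\gamma+\gamma_{vw}$, so $\gamma_{uw}=\gamma+\gamma_{vw}$.

Take $a$ to be far and $A$ to be its class. Every vertex of $A$ is far, so $u,v\notin A$. The last identity gives $e=f_u-f_v$ and $\varphi_u=\varphi_v$, and also $\tau_{uw}=\tau_{vw}$ for all far $w\notin A$. Put
\[
\kappa:=\xi_u/\xi_v=1+o(1),\qquad x:=f_u-\kappa f_v.
\]
By \eqref{eq:phi}, $g(x,n)=O(1)$ for $n\in N_A$. By \eqref{eq:tau}, for $w\notin A$,
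\[
g(x,f_w)=\tau_{uw}(\xi_u-\xi_w)-\kappa\tau_{vw}(\xi_v-\xi_w)+O(1).
\]
If $w$ is far, this is $\tau_{uw}(\kappa-1)\xi_w+O(1)$. If not, it is $o(T)$, while $\nu(\xi_w)=\nu(T)$. In both cases it is $o(\xi_w)$, so $g(x)=o(1)$ by \eqref{eq:test}. However, $g(f_u)$, $g(f_v)$ and $g(f_u-f_v)$ are constants, so $g(x)$ has limit $g(e)>0$. This contradiction shows that $Z$ is proper.
\end{proof}

\subsection{Constructing null placements}

\begin{lemma}\label{lem:cutsuf}
If $G$ is a complete $\Z$-gain graph, then $\rho(G)\le\rho(G^f)\le2r(G)+2$.
\end{lemma}

\begin{proof}
Let $\crk(A)<\infty$. Replacing each vertex $v$ by $v+\mu_v\ell$ (switching) is a change of coordinates on $N$. We may use it to arrange that $\gamma_{a_0w}=\gamma_{aw_0}=0$ for all $a\in A$ and $w\notin A$. The matrix $(\gamma_{aw})$ then has rank $\crk(A)$. The quadratic form
\[
M\Big(\sum_vx_vv+c\ell\Big):=c\sum_{a\in A}x_a-\sum_{a\in A,\,w\notin A}\gamma_{aw}x_ax_w
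\]
is non-zero, has rank at most $2\crk(A)+2$, and vanishes on every edge of $G^f$.
\end{proof}

\begin{lemma}\label{lem:trianglefree}
Let $G$ be a $\Z$-gain graph with no balanced triangle and $\rho(G)\ge3$. Then every null placement $Z$ of $G$ is proper.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:noncomplete}, $G$ is complete. By Lemma \ref{lem:cutsuf}, each vertex $u$ is joined to another by parallel edges, as otherwise $\crk(\{u\})=0$. Let $M$ be the Gram form of $Z$. If $M(\ell,\cdot)=0$, then completeness gives $M(u-v)=0$ for all $u,v$, and so $M=0$. Hence $M(\ell,\cdot)\ne0$, and in particular $Z\ell\ne0$.

Suppose $Z$ vanishes on an edge $(u,v,\gamma)$, so that $u\ne v$. Put $q_w(j):=M(u-w-j\ell)$. For $w\ne u,v$, each edge $(u,w,\mu)$ gives a root $\mu$ of $q_w$, and each edge $(v,w,\mu')$ gives a root $\gamma+\mu'$. These roots are distinct, as there is no balanced triangle. Also $q_v(j)=(j-\gamma)^2M(\ell)$. If $M(\ell)=0$, then every $q_w$ is affine and hence zero, which gives $M(\ell,\cdot)=0$. If $M(\ell)\ne0$, then $q_v$ has only one root, so the parallel edges at $u$ go to some $w\ne v$. The quadratic $q_w$ then has three roots. Both cases are impossible.
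\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Necessity is Lemma \ref{lem:cutnec}. Sufficiency follows by applying Theorem \ref{thm:null} to $G^f$, together with Lemmas \ref{lem:noncomplete} and \ref{lem:cutsuf}.

Let $G$ have no balanced triangle. Theorem \ref{thm:null} settles $d$-flexibility when $\rho(G)\ne d$. When $\rho(G)=d$, Lemma \ref{lem:trianglefree} lets us apply its third part. Finally, if $2r(G)+2=d$ then $\rho(G^f)\le d$. So $G^f$ is $d$-flexible by what we have just shown, and Lemma \ref{lem:cutnec} gives the null placement in (iii).
\end{proof}

\begin{example}
Join each integer $i$ to $i+1$ and $i+2$, and let $G$ be the quotient of this strip of triangles by $4\Z$. Then $G$ is complete. The only cut that avoids parallel edges separates the odd vertices from the even ones, and its edges form a $4$-cycle of gain $\pm1$. So $r(G)=1$, and no full placement in $\R^3$, however special, flexes with a fixed lattice.
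\end{example}

\section{Characterising flexible frameworks when \texorpdfstring{$k\le d-2$}{k <= d-2}}\label{sec:poly}

For $m\ge2$, an \emph{$m$-jet} of $G$ in $\R^d$ is a pair $(p(t),L(t))$ with entries in $\R[t]$ such that $(G,p(0),L(0))$ is a full framework, $g(e)$ is constant modulo $t^m$ for every edge $e$, and $g'(0)\ne0$. Only the coefficients of $1,t,\dots,t^{m-1}$ matter. We shall prove the following result, and then show how to test its condition.

\begin{theorem}\label{thm:jets}
For each $d$ there is an integer $m=m(d)$ such that, for all $k\le d$, a complete $\Z^k$-gain graph is $d$-flexible if and only if it has an $m$-jet in $\R^d$. Hence for $k\le d-2$, a $\Z^k$-gain graph $G$ is $d$-flexible if and only if either:
\begin{enumerate}[(i)]
\item $G$ is not complete, or
\item $G$ has an $m$-jet in $\R^d$.
\end{enumerate}
\end{theorem}

\subsection{Constructing flexes from jets}

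We first show that finitely many vertices control all the others, even in an infinite complete graph.

\begin{lemma}\label{lem:base}
Let $R$ be a subfield of an ordered field $K$, let $L\in K^{d\times k}$, and let $(p_v)_{v\in V}$ be a non-empty, possibly infinite, family of points of $K^d$. Suppose that for all $u\ne v$ there is $\gamma_{vu}\in R^k$ with $\|p_v-p_u-L\gamma_{vu}\|^2\in R$. Then there are a finite set $B\subset V$ and an integer $\Delta$ with the following property. If $\theta$ lists the entries of $L$ and of the points $p_b$ $(b\in B)$, then every $p_v$ equals $a_v(\theta)/b_v(\theta)$, where $b_v$ and the $d$ entries of $a_v$ are polynomials over $R$ of degree at most $\Delta$, and $b_v(\theta)\ne0$.
\end{lemma}

\begin{proof}
Fix $o\in V$. An \emph{equation of degree $\delta$} shall mean an affine equation $c\cdot x=c_0$ whose coefficients are polynomials in $\theta$ over $R$ of degree at most $\delta$. Equations are \emph{independent} if their vectors $c$ are linearly independent over $K$. We show by induction on $j\le d$ that, for some finite $B\ni o$ and some $\delta$, every $p_v$ satisfies $j$ independent equations of degree $\delta$. The case $j=0$ is trivial, and the case $j=d$ gives the lemma by Cramer's rule.

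Suppose this holds for some $j<d$. Let $D_v\ne0$ be the solution space of the homogeneous parts of the equations for $p_v$. It has a basis whose entries are polynomials in $\theta$ of degree at most $j\delta$. Call $v$ \emph{good} if $p_v$ satisfies a further independent equation of degree $j\delta+1$, and \emph{bad} otherwise. All vertices of $B$ are good. Choose a set $B'$ of at most $d$ bad vertices such that $\sum_{u\in B'}D_u$ contains $D_v$ for every bad $v$.

Let $v\notin B'$ be bad, and let $z$ be one of the basis vectors of $D_v$. As $K$ is ordered, $z\cdot z\ne0$. So $z$ is not orthogonal to $D_u$ for some $u\in B'$. Put $q_u:=p_u+L\gamma_{vu}$ and $q_o:=p_o+L\gamma_{vo}$. Subtracting the conditions for the pairs $vu$ and $vo$ gives
\begin{equation}\label{eq:new}
2(q_u-q_o)\cdot p_v=\|q_u\|^2-\|q_o\|^2+\lambda,\qquad\lambda\in R.
\end{equation}
If $(q_u-q_o)\cdot z=0$, then $z\cdot p_u=z\cdot(q_o-L\gamma_{vu})$ is an equation of degree $j\delta+1$ showing that $u$ is good. Hence $(q_u-q_o)\cdot z\ne0$, and \eqref{eq:new} is independent of the earlier equations for $p_v$. It has degree $2$ once $B$ is replaced by $B\cup B'$. The vertices of $B'$ then satisfy $d$ independent equations of degree $1$, which completes the induction.
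\end{proof}

We use the following case of Artin's strong approximation theorem \cite[Theorem 6.1]{Artin}. \emph{For all $n,\delta,\alpha$ there is $\beta$ such that, if a system of real polynomials of degree at most $\delta$ in $n$ unknowns vanishes modulo $t^\beta$ at $\theta\in\R[t]^n$, then it vanishes at a tuple of real algebraic (hence convergent) power series congruent to $\theta$ modulo $t^\alpha$.} The number of equations is immaterial, since we may pass to a basis of their span. The use of ultraproducts for uniform bounds of this kind goes back to \cite{BDLD}.

\begin{proof}[Proof of Theorem \ref{thm:jets}]
The second statement follows from the first and Lemma \ref{lem:noncomplete}. A non-trivial Nash flex of a full framework has $g'\ne0$ at a nearby full framework, and its Taylor series there gives $m$-jets for every $m$.

For the converse, fix $k$. Suppose that for each $m$ some complete graph $G_m$ has an $m$-jet but is not $d$-flexible. Fix a non-principal ultrafilter on the indices $m$. Let $R$ be the ultrapower of $\R$, and let $V$ be the ultraproduct of the vertex sets. Taking the ultraproduct of the jets one coefficient at a time gives $L$ and $(p_v)_{v\in V}$ with entries in $R[[t]]$. Any two distinct vertices are joined by an edge with gain in $R^k$. Its squared length lies in $R$, since for each $i\ge1$ the coefficient of $t^i$ vanishes whenever $m>i$.

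Apply Lemma \ref{lem:base} with $K=R((t))$ to obtain $\theta\in R[[t]]^n$ and $\Delta$. The polynomials in $\theta$ of degree at most $\Delta$ form a finite-dimensional $R$-subspace of $R[[t]]$, so its non-zero elements all have order less than some integer $\mu$. Let $\beta\ge\mu+2$ be given by Artin's theorem for $(n,4\Delta+2,\mu+2)$.

By \L o\'s's theorem there is $m\ge\beta$ for which the jet $(p,L)$ of $G_m$ has the following first-order property. There is a tuple $\theta\in\R[t]^n$ that contains the entries of $L$, and for each vertex $v$ there are real polynomials $a_v,b_v$ of degree at most $\Delta$, with
\[
b_v(\theta)\not\equiv0\pmod{t^\mu},\qquad b_v(\theta)p(v)\equiv a_v(\theta)\pmod{t^\beta}.
\]
For an edge $e=(u,v,\gamma)$ with squared length $\lambda_e$ at $t=0$, the polynomial
\[
\|b_va_u-b_ua_v-b_ub_vL\gamma\|^2-\lambda_eb_u^2b_v^2
\]
has degree at most $4\Delta+2$ and vanishes at $\theta$ modulo $t^\beta$. So all these polynomials vanish at some convergent $\hat\theta\equiv\theta\pmod{t^{\mu+2}}$. Let $\hat L$ be the part of $\hat\theta$ corresponding to $L$, and put $\hat p(v):=a_v(\hat\theta)/b_v(\hat\theta)$. Then $(\hat p,\hat L)$ consists of convergent power series, agrees with $(p,L)$ modulo $t^2$, and has constant edge lengths. It is therefore a non-trivial flex of a full framework of $G_m$, a contradiction.
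\end{proof}

\subsection{Finding jets in polynomial time}

The equations for a jet have an unbounded number of unknowns, which we shall reduce to a bounded number. Given $n$, put $w_u:=u+(2n+1)u^2$ for $0\le u\le n$. The sums $w_u+w_v$ with $u\le v$ are distinct, since each determines $u+v$ and $u^2+v^2$.

\begin{lemma}\label{lem:detect}
Let $W\subset\{1,\dots,n\}$ and let $D$ be a positive integer. Let $\mathcal L$ be a linear space of real symmetric $W\times W$ matrices whose restriction to $X\times X$ has dimension at most $D|X|$ for all $X\subset W$. Put $\eta_j:=(u^js^{w_u})_{u\in W}$ for $0\le j<2D$. If $s$ is large enough, no non-zero matrix in $\mathcal L$ annihilates every $\eta_j$.
\end{lemma}

\begin{proof}
Order the positions $\{u,v\}$ by decreasing $w_u+w_v$. Take an echelon basis of $\mathcal L$, and let $F$ be its set of leading positions. Basis elements with leading position inside $X$ remain independent when restricted to $X\times X$, so $X$ contains at most $D|X|$ positions of $F$. Let $\mathcal L_0$ be the space of symmetric matrices supported on $F$. Given a non-zero matrix of $\mathcal L_0$, take $X$ to index its non-zero rows; one of these rows has at most $2D$ non-zero entries. By the Vandermonde determinant, the matrix does not annihilate all of the vectors $c_j:=(u^j)_{u\in W}$, $0\le j<2D$.

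Let $S:=\operatorname{diag}(s^{w_u})$. As $s\to\infty$, the space $S\mathcal LS$ tends to $\mathcal L_0$ in the Grassmannian. So for large $s$ no non-zero element of it annihilates all the $c_j$. As $Sc_j=\eta_j$, the result follows.
\end{proof}

\begin{lemma}\label{lem:algorithm}
For fixed $k,d,m$, one can decide in polynomial time whether a complete $\Z^k$-gain graph has an $m$-jet in $\R^d$.
\end{lemma}

\begin{proof}
Keep one vertex $o$ at the origin, and let $W:=V\setminus\{o\}$ be numbered consecutively. Put $D:=dm$ and $n:=D|W|$. Let $x_v\in\R^D$ list the coefficients of $p(v)$, so that $x=(x_v)_{v\in W}\in\R^n$. Regard the coefficients of $L$ as parameters. For $1\le i<m$, let $Q_i(x_u,x_v)$ be the coefficient of $t^i$ in $p(u)\cdot p(v)$.

Choose one edge for each pair of vertices, and combine the conditions for the edges $uo$, $vo$ and $uv$. The conditions for the chosen edges become
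\[
F^i_{uv}(x):=Q_i(x_u,x_v)-a^i_{uv}(x_u,x_v)=0\qquad(u,v\in W,\ 1\le i<m),
\]
where $u=v$ is allowed, each $a^i_{uv}$ is affine, and each matrix $F^i$ is symmetric. Given these, the other edges impose a system $\mathcal E$ of affine equations on $x$. All coefficients are polynomials in the parameters.

Suppose $x^*$ and $L$ form an $m$-jet. The image of the derivative $\mathrm dF^i$ at $x^*$ satisfies the hypothesis of Lemma \ref{lem:detect}, since $F^i_{uv}$ depends only on $x_u$ and $x_v$. Choose $s$ large enough for all $i$, and put $y_j:=\sum_u\eta_j(u)x^*_u$. Let $\mathcal A\ni x^*$ be the affine space defined by $\mathcal E$ and the equations
\[
\sum_u\eta_j(u)x_u=y_j,\qquad Q_i(y_j,x_v)=\sum_u\eta_j(u)a^i_{uv}(x_u,x_v)\qquad\text{for all }i,j,v.
\]
On $\mathcal A$ we have $F^i(x)\eta_j=0$. If $x^*+\delta\in\mathcal A$, then
\[
F^i(x^*+\delta)=\mathrm dF^i(\delta)+\big(Q_i(\delta_u,\delta_v)\big)_{u,v}.
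\]
The last matrix annihilates each $\eta_j$, because $\sum_u\eta_j(u)\delta_u=0$. Hence so does $\mathrm dF^i(\delta)$, which is therefore zero. Thus $x^*$ lies in the set $\mathcal C$ of common critical points of the functions $F^i_{uv}|_{\mathcal A}$. As these functions are quadratic, $\mathcal C$ is an affine space. They are constant on $\mathcal C$, so they vanish on it.

Let $c$ be the point of $\mathcal C$ nearest the origin, and let $\Pi$ be the orthogonal projection onto the direction space of $\mathcal C$. The remaining requirements for a jet are that the squared edge lengths at $t=0$ and some entry of $g'(0)$ are non-zero. These are polynomials of degree at most two in $x$ that are non-zero at $x^*$. As the sums $w_u+w_v$ $(0\le u\le v\le n)$ are distinct, they are also non-zero at
\begin{equation}\label{eq:candidate}
x=c+\Pi(\sigma^{w_1},\dots,\sigma^{w_n})
\end{equation}
for all but finitely many $\sigma\in\R$. So if there is a jet, there is one of the form \eqref{eq:candidate}. This point depends only on $(L,s,y,\sigma)$, a bounded number of real parameters.

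The dependence is piecewise rational. Indeed, suppose a real matrix $H$ with $n$ columns has rank $r$, and write $\det(zI-H^TH)=z^{n-r}\chi(z)$. Its pseudoinverse is $H^+=\psi(H^TH)H^T$, where $\psi(z):=(\chi(0)-\chi(z))/(z\chi(0))$. A consistent system $Hx=b$ has least-norm solution $H^+b$, and $I-H^+H$ is the projection onto $\ker H$. We apply these formulas first to $\mathcal A$ and then to $\mathcal C$, for each of the $(n+1)^2$ possible pairs of ranks. Each pair expresses \eqref{eq:candidate} as a rational map of the parameters. It has polynomial degree and bit size, and can be computed in polynomial time because the number of parameters is bounded.

For each of these maps, we ask whether there are parameters at which it is defined and gives an $m$-jet. This is an existential sentence over $\R$ of polynomial size and degree in a bounded number of variables. Such sentences can be decided in polynomial time \cite{Renegar}.
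\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Apply Theorem \ref{thm:jets} and Lemma \ref{lem:algorithm} to $G$, or to $G^f$ if the lattice is fixed.
\end{proof}

\section{Hardness when \texorpdfstring{$k\ge d-1$}{k >= d-1}}\label{sec:hard}

Let $\Phi$ be a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$, which either has no real solution or has a solution with all variables in $[1/2,2]$. Deciding which of the two holds is $\exists\R$-hard; see \cite{AAM} and \cite[Section 2]{DKMR}. We shall encode $\Phi$ in the fixed lattice flexes in $\R^3$ of a $\Z^2$-gain graph. The encoding uses two classical ideas: von Staudt's arithmetic of harmonic quadruples, and Lie's description of points of Minkowski $3$-space as Lagrangian planes.

\subsection{The gain graph of a system of equations}

For points $U\ne m$ of the projective line $\R\cup\{\infty\}$, let $H(U,m;x,y)$ state that the projective involution fixing $U$ and $m$ maps $y$ to $x$. For finite $m$, the involutions for $(U,m)=(\infty,m)$ and $(1,-1)$ are $t\mapsto2m-t$ and $t\mapsto1/t$.

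We introduce \emph{registers} $0,1,\infty,[-1]$, with the relation $H(\infty,0;1,[-1])$. For each variable $x$ of $\Phi$ we introduce registers $w_x$, $w_x'$ and $[cx]$ for $c\in\{-1,\frac14,\frac12,1,2,4\}$, with the relations
\begin{gather*}
H(1,[-1];w_x,w'_x),\qquad H(0,[x/4];w_x,w'_x),\qquad H(\infty,0;[x],[-x]),\\
H(\infty,[cx];0,[2cx])\qquad(c=\tfrac14,\tfrac12,1,2).
\end{gather*}
For equations $x=1$, $x+y=z$ and $xy=1$ of $\Phi$ we add, respectively,
\[
H(\infty,0;[-x],1),\qquad H(\infty,[y/2];[-x],[z]),\qquad H(1,[-1];[x/4],[4y]).
\]

\begin{lemma}\label{lem:arith}
Consider assignments of points of $\R\cup\{\infty\}$ to the registers in which $0,1,\infty$ take their own values.
\begin{enumerate}[(i)]
\item If some assignment satisfies every relation for which it gives $U\ne m$, then $\Phi$ is solvable.
\item If $\Phi$ is solvable, then some assignment with values in $[-2,\infty]$ satisfies all relations, with every quadruple $(U,m,x,y)$ lying in a compact subset of $\{U\ne m,\ x\ne y\}$ that does not depend on $\Phi$.
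\end{enumerate}
\end{lemma}

\begin{proof}
(i): We have $[-1]=-1$ and $w'_x=1/w_x$. If $[x/4]=\infty$ then also $w_x'=-w_x$, which is impossible. So $[x/4]$ is finite. It follows in turn that $[cx]=c[x]$ is finite for every $c$, and that the values $[x]$ solve $\Phi$.

(ii): Take a solution in $[1/2,2]$ and set $[cx]:=cx$. Let $w_x<w'_x$ be the roots of $t^2-(8/x)t+1$, so that $0<w_x<1/3$ and $w'_x>3$. As $1/w_x+1/w'_x=2/(x/4)$, the relation with $U=0$ holds. The other claims are immediate.
\end{proof}

Next we define a list of \emph{nodes}, beginning with two nodes $A$ and $B$. Some pairs of nodes are \emph{linked}. Every later node has two earlier \emph{parents} and is linked to both.
\begin{itemize}
\item Each register $x$ has a node $X_x$ with parents $A,B$.
\item Each relation $H(U,m;x,y)$ has three nodes: $C$ with parents $X_U,X_m$; $D$ with parents $A,C$; and $E$ with parents $B,C$. We add the links $DX_x$, $EX_y$ and $DE$.
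\item For $U\in\{0,1,\infty\}$, the links $AX_U$ and $BX_U$ have \emph{labels} $\alpha_U$ and $\alpha'_U$. In each relation with first entry $U$, the link $CX_U$ has the label $\alpha''_U$.
\end{itemize}
The nine labels are non-zero vectors of $\Z^2$. We require that the six vectors $\alpha_U,\alpha'_U$ are pairwise non-parallel, and that $\alpha_U''$ is parallel to neither $\alpha_U$ nor $\alpha_U'$. The labels and a positive integer $\kappa$ will be chosen in Lemma \ref{lem:complete}.

The $\Z^2$-gain graph $G_\Phi$ has a vertex for each node. Each link $XY$ gives an edge $(X,Y,0)$, and also an edge $(X,Y,\alpha)$ if it has label $\alpha$. For each node $X$ with parents $Y,Y'$ and each $i\in\{1,2\}$, we add a vertex $X^i$ and the edges
\[
(X^i,Y,0),\qquad(X^i,Y',\varepsilon_i),\qquad(X^i,X,\gamma)\quad\text{for }\gamma\in\{(\kappa,0),(0,\kappa),(\kappa,\kappa)\}.
\]

\subsection{Lagrangian planes}\label{sec:lagr}

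Call $(h,b)\in\R^2\times\R$ \emph{null} if $h\cdot h=b^2$, and similarly over $\C$. We identify a real point $(h,b)$ with the matrix $\left[\begin{smallmatrix}b+h_1&h_2\\h_2&b-h_1\end{smallmatrix}\right]$, and with the graph of this matrix, which is a Lagrangian plane of the symplectic space $\R^4$. Two such planes \emph{meet}, that is, share a non-zero vector, exactly when the difference of the points is null. If $X\ne Y$ meet, then the line $X\cap Y$ of $X$ and the direction of $X-Y$ determine each other. Three Lagrangian planes that meet pairwise share a non-zero vector, since otherwise their lines of intersection would span an isotropic $3$-space.

If $A,B$ are Lagrangian planes that do not meet, we can choose coordinates with $A=\R^2\oplus0$, $B=0\oplus\R^2$ and symplectic form
\[
\omega((a,b),(a',b'))=\det(a,b')+\det(b,a').
\]
The basis of $A$ is arbitrary here. We use the same letter for a point of the projective line and for a vector that represents it. The Lagrangian planes that meet both $A$ and $B$ are the planes $\R x\oplus\R x$. The graph of a $2\times2$ matrix is Lagrangian for $\omega$ exactly when the matrix has trace zero. For a relation with $U\ne m$, let $\iota$ be the matrix with $\iota U=U$ and $\iota m=-m$; it induces the involution in the definition of $H$.

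\subsection{Necessary conditions for flexibility}

\begin{lemma}\label{lem:sound}
Let $L:\R^2\to\R^3$ be injective. Suppose there is a non-constant continuous path $p_t:V(G_\Phi)\to\R^3$ along which $p_t(A)$ and all edge lengths of $(G_\Phi,p_t,L)$ are constant, where lengths may be zero. Then $\Phi$ is solvable.
\end{lemma}

\begin{proof}
We may assume that the image of $L$ is the horizontal plane and, by Section \ref{sec:val}, that the path is a Nash arc. Put $\tau_X:=p_t(X)-p_0(X)$. The three edges between $X^i$ and $X$ confine $d_i:=p_t(X^i)-p_t(X)$ to at most two points, so it is constant. Hence $\tau_X\ne0$ for some node $X$.

If the link $XY$ has label $\alpha$, then $\tau_X-\tau_Y$ is orthogonal to $L\alpha$ for all $t$. If $X$ has parents $Y,Y'$, then $\tau_X-\tau_Y$ is orthogonal to each $d_i$, and $\tau_X-\tau_{Y'}$ is orthogonal to each $d_i-L\varepsilon_i$. Suppose neither difference is identically zero. Each then traces a curve on a sphere, so the vectors orthogonal to it for all $t$ span at most a line. The sum of these two spaces contains $L\varepsilon_1$ and $L\varepsilon_2$, so they are distinct horizontal lines.

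Choose a valuation for which some coordinate of some $\tau_X$ has negative value, and let $T$ be a coordinate of least value. Write the limit of $\tau_X/T$ as $(h_X,\sqrt{-1}\,b_X)$, and put $z_X:=(h_X,b_X)\in\C^3$. Then $z_A=0$, not all $z_X$ are zero, and $z_X-z_Y$ is null for each link. If $(h,b)$ is null and $h$ is orthogonal to a real vector $a\ne0$, then $(h,b)$ is a complex multiple of one of the real null vectors $(a^\perp,\pm\|a\|)$. Non-parallel vectors $a$ give non-parallel null vectors.

Consequently, for a node $X$ with parents $Y,Y'$, either $z_X\in\{z_Y,z_{Y'}\}$, or $z_X-z_Y$ and $z_X-z_{Y'}$ are complex multiples of two independent real vectors. In both cases $z_X$ is real if $z_Y,z_{Y'}$ are real, and zero if they are zero. By induction along the list of nodes, $z_B\ne0$.

For $U\in\{0,1,\infty\}$, the vectors $z_{X_U}$ and $z_B-z_{X_U}$ are multiples of real null vectors $n_U$ and $n_U'$. By the labels, these six vectors may be taken pairwise non-parallel. A plane contains at most two null lines. So $z_B$ lies in three distinct planes defined over $\R$, and it is not null. After multiplying all the $z_X$ by a common scalar, $z_B$ is real, and hence so is every $z_X$. Also the three points $z_{X_U}$ are distinct, and differ from $z_A$ and $z_B$.

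Now regard the nodes as Lagrangian planes. Linked nodes meet, while $A$ and $B$ do not. In the coordinates of Section \ref{sec:lagr}, each register node has the form $\R x\oplus\R x$. This assigns a value $x$ to each register, and we may choose the basis so that $0,1,\infty$ take their own values.

Consider a relation $H(U,m;x,y)$ with $U\ne m$. As $C$ meets $X_m$ and $X_U$ does not, $C\cap X_U$ is a line. By the labels it is neither $A\cap X_U$ nor $B\cap X_U$, so it is spanned by $(U,\sigma U)$ for some $\sigma\ne0$. The only line of $X_m$ that is $\omega$-orthogonal to this vector is spanned by $(m,-\sigma m)$. Thus $C$ is the graph of $\sigma\iota$.

The planes $A,X_x,D$ meet pairwise, so $(x,0)\in D$. Similarly $(0,y)\in E$. The planes $C,D,E$ also meet pairwise, so they share a vector $(a,\sigma\iota a)\ne0$. This is $\omega$-orthogonal to $(x,0)$ and $(0,y)$, whence $\det(x,\iota a)=\det(y,a)=0$. So the relation holds, and Lemma \ref{lem:arith}(i) applies.
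\end{proof}

\subsection{Constructing flexible frameworks from solutions}

\begin{lemma}\label{lem:complete}
The labels and $\kappa$ can be chosen independently of $\Phi$ so that $G_\Phi$ is fixed lattice $3$-flexible whenever $\Phi$ is solvable.
\end{lemma}

\begin{proof}
Take the assignment of Lemma \ref{lem:arith}(ii). Put $A:=\R^2\oplus0$, $B:=0\oplus\R^2$ and $X_x:=\R x\oplus\R x$. For a rational $\sigma>0$ and each relation, let $C$ be the graph of $\sigma\iota$, and put
\[
D:=\operatorname{span}\{(x,0),(y,\sigma\iota y)\},\qquad E:=\operatorname{span}\{(0,y),(y,\sigma\iota y)\}.
\]
These planes are Lagrangian, as $\iota y$ is parallel to $x$. Since $U\ne m$ and $x\ne y$, linked nodes meet in exactly a line, and each node meets its two parents in different lines. Each of these lines is spanned by a vector $(a,0)$, $(0,a)$ or $(a,\sigma\iota a)$ with $a\in[-2,\infty]$.

Let $\Omega$ be the graph of $J:=\left[\begin{smallmatrix}-4&-17\\1&4\end{smallmatrix}\right]$. As $J$ has trace zero and no real eigenvector, $\Omega$ is Lagrangian and meets none of $A$, $B$ and $X_x$. On the projective line, $J$ acts by $t\mapsto-4-1/(t+4)$, which maps $[-2,\infty]$ to $[-9/2,-4]$. We identify $\R^4/\Omega$ with $\R^2$ by $(a,b)\mapsto Ja-b$.

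As $\sigma\to0$, we have $C\to A$, $D\to A$ and $E\to X_y$, uniformly on the compact set of Lemma \ref{lem:arith}(ii). We can therefore fix $\sigma$, independently of $\Phi$, such that throughout this set no node meets $\Omega$, and the images in $\R^4/\Omega$ of all the lines above avoid $[-7/2,-5/2]$. After a rational change of basis of $\R^4/\Omega$, each of these images is spanned by a vector $(1,t)$ with $|t|<1$. Extend this to rational symplectic coordinates on $\R^4$ in which $\Omega$ is the second factor. Every node $X$ is now the graph of a symmetric matrix, and so is a point $(h_X,b_X)$.

For a link $XY$, the difference of the matrices has rank one and kernel spanned by $(1,t)$. So $h_X-h_Y$ is a non-zero multiple of $(1-t^2,2t)$. Distinct values of $t\in(-1,1)$ give non-parallel vectors. Hence, if $X$ has parents $Y,Y'$, then $h_X-h_Y$ and $h_X-h_{Y'}$ are not parallel. There are thus unique $d_1,d_2\in\R^2$ with
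\[
d_i\cdot(h_X-h_Y)=0,\qquad(d_i-\varepsilon_i)\cdot(h_X-h_{Y'})=0.
\]
By compactness, we can choose $\kappa$ independently of $\Phi$ with $\|d_i\|<\kappa$ for all nodes.

The lines of the labelled links are spanned by $(U,0)$, $(0,U)$ and $(U,\sigma U)$, which are rational and independent of $\Phi$. We choose each label to be a non-zero integer vector orthogonal to the corresponding $h_X-h_Y$. The images of these lines in $\R^4/\Omega$ are spanned by $JU$, $U$ and $JU-\sigma U$, so the labels are non-parallel as required.

Finally, let $L\gamma:=(\gamma,0)$ and
\[
p_\theta(X):=(h_X\cos\theta,\ b_X\sin\theta),\qquad p_\theta(X^i):=p_\theta(X)+(d_i,0).
\]
The edges between $X^i$ and $X$ have constant non-zero vectors. Every other edge vector has the form $(h\cos\theta+c,\ b\sin\theta)$, where $(h,b)$ is non-zero and null and $c\cdot h=0$. Its squared length is the positive constant $\|h\|^2+\|c\|^2$. The flex is non-trivial, since the horizontal part of $p_\theta(B)-p_\theta(A)$ changes while $L$ does not.
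\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Regard the gains of $G_\Phi$ as elements of $\Z^k$. For each edge $(u,v,\gamma)$ and each $3\le j\le d-1$, add the edge $(u,v,\gamma+\varepsilon_j)$. The resulting graph $G$ can be computed in polynomial time.

If $\Phi$ is solvable, place the flex of Lemma \ref{lem:complete} in the first factor of $\R^3\oplus\R^{d-3}$. Let $L\varepsilon_3,\dots,L\varepsilon_{d-1}$ be a basis of the second factor, and if $k=d$ let $L\varepsilon_d$ be the vertical unit vector of $\R^3$. This shows that $G$ is fixed lattice $d$-flexible.

Conversely, take a non-trivial fixed lattice flex of a full framework of $G$ in $\R^d$. After composing with a continuous path of isometries, we may assume that $L$ and $p_t(A)$ are constant. The added edges and the connectivity of $G$ make $p_t(v)\cdot L\varepsilon_j$ constant for all $v$ and $3\le j\le d-1$. Projecting onto the orthogonal complement of these $d-3$ lattice vectors gives a path as in Lemma \ref{lem:sound}. So $\Phi$ is solvable.

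This proves hardness for a fixed lattice. For a flexible lattice, use $G^f$ in place of $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAM} M.~Abrahamsen, A.~Adamaszek and T.~Miltzow, \emph{The art gallery problem is $\exists\R$-complete}, J. ACM 69 (2022), Article 4.

\bibitem{Artin} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969), 23--58.

\bibitem{BDLD} J.~Becker, J.~Denef, L.~Lipshitz and L.~van den Dries, \emph{Ultraproducts and approximation in local rings I}, Invent. Math. 51 (1979), 189--203.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Dewar} S.~Dewar, \emph{Flexible placements of periodic graphs in the plane}, arXiv:1911.05634.

\bibitem{DGLrot} S.~Dewar, G.~Grasegger and J.~Legersk\'y, \emph{Flexible placements of graphs with rotational symmetry}, arXiv:2003.09328.

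\bibitem{DGLref} S.~Dewar, G.~Grasegger and J.~Legersk\'y, \emph{Constructing reflection-symmetric flexible realisations of graphs}, arXiv:2408.06928.

\bibitem{DKMR} M.~G.~Dobbins, L.~Kleist, T.~Miltzow and P.~Rz\c{a}\.zewski, \emph{Completeness for the complexity class $\forall\exists\R$ and area-universality}, arXiv:1712.05142.

\bibitem{GLS} G.~Grasegger, J.~Legersk\'y and J.~Schicho, \emph{Graphs with flexible labelings}, Discrete Comput. Geom. 62 (2019), 461--480.

\bibitem{OT} R.~Oba and S.~Tanigawa, \emph{Realizable dimension of periodic frameworks}, arXiv:2306.02743.

\bibitem{Renegar} J.~Renegar, \emph{On the computational complexity and geometry of the first-order theory of the reals, Part I}, J. Symbolic Comput. 13 (1992), 255--299.

\bibitem{Sti} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, second edition, Springer, 2009.

\end{thebibliography}

\end{document}
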